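# Weak-coupling limit of the Bose polaron energy in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper and lower bounds on the ground-state energy of a mobile impurity in a weakly interacting one-dimensional Bose gas. They hold in the thermodynamic limit, for every impurity mass and every repulsive boson-impurity coupling. As the Lieb-Liniger parameter $\gamma$ tends to zero, they fix the leading term, of order $\gamma^{1/2}$, and show that it is independent of the impurity mass. The standard mean-field formula, which contains the reduced mass, is therefore not asymptotically exact. For an impenetrable impurity with the mass of a boson it is too large by a factor $\sqrt2$. Recoil first contributes at order $\gamma^{2/3}$, and we show that this exponent is exact.

---

A strongly coupled impurity digs a hole in a one-dimensional Bose gas, so its energy cannot be found by expanding around the uniform state. Volosniev and Hammer [1] obtained this energy in closed form from a product state in the frame of the impurity. Their Gross-Pitaevskii (GP) equation contains the reduced mass, and the result agrees with Monte Carlo data [2]. The approach has since been extended to finite momentum [3] and supplemented by numerical Bogoliubov corrections [4]. Other treatments use a GP equation with the bare boson mass [5,6]. The mismatch between the two masses was noted in Ref. [3].

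None of these treatments has an error bound. The impurity energy is the difference of two extensive energies, and the infinite gas has no condensate. Rigorous derivations of GP theory [7] control only the total energy, while rigorous results for the Bose polaron spectrum [8,9] concern scaling limits in a fixed box.

In this paper we bound the impurity energy from both sides, with errors that do not grow with the system size. The bounds select the bare mass at leading order and determine the order of the recoil correction. The main tool is an inequality stating that, up to a small relative error, a repulsive potential raises the many-body energy by no more than it raises the GP energy.

## I. Formulation

We consider $N$ bosons of unit mass and an impurity of mass $m$ on a ring of length $L$. With $\hbar=1$,

$$
H=-\frac{\partial_y^2}{2m}+H_B+c\sum_i\delta(x_i-y),\qquad
H_B=-\frac12\sum_i\partial_{x_i}^2+g\sum_{i<j}\delta(x_i-x_j).
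$$

The impurity energy $\epsilon$ is the ground-state energy of $H$ minus its value at $c=0$. We write $H[V]=H_B+\sum_iV(x_i)$ and denote its lowest eigenvalue by $E_N[V]$. The ground state of $H$ is positive and unique, so it is a function $\Phi$ of the distances $z_i=x_i-y$. For normalized $\Phi$,

$$
\epsilon=\langle\Phi,H[c\delta]\Phi\rangle-E_N[0]+\frac{\|D\Phi\|^2}{2m},\qquad D=\sum_i\partial_{z_i}. \tag{1}
$$

We use the parameters $\rho=N/L$, $\gamma=g/\rho$, $\xi=(g\rho)^{-1/2}$ and $s=c\xi$, and the functions

$$
T(s)=\sqrt{1+s^2/4}-s/2,\qquad e(s)=\tfrac43-T-\tfrac13T^3 .
$$

They obey $1-T^2=sT$ and $e'=T^2$, so $e$ is strictly concave. The result of Ref. [1] reads

$$
\epsilon_{\rm MF}=\rho^2\sqrt{\gamma/\kappa}\;e(s\sqrt\kappa),\qquad \kappa=\frac{m}{1+m}. \tag{2}
$$

The GP energy of a static potential $V\ge0$ at background density $r$ is

$$
\mathcal E_r[V]=\min_f\int\Big[\frac r2f'^2+rVf^2+\frac{gr^2}{2}(1-f^2)^2\Big]dx .
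$$

For $r\ge\rho$ it satisfies $\mathcal E_\rho\le\mathcal E_r\le(r/\rho)^2\mathcal E_\rho$. A nonzero minimizer can be chosen with $0<f\le1$, and

$$
-\tfrac12f''+Vf=gr(1-f^2)f,\qquad \mathcal E_r[V]=\frac{gr^2}{2}\int(1-f^4). \tag{3}
$$

For $V=c\delta$ on the line the minimizer is [1,6]

$$
f(x)=\tanh(\sqrt{gr}\,|x|+d),\qquad \tanh d=T(c/\sqrt{gr}), \tag{4}
$$

and $\mathcal E_\rho[c\delta]=\rho^2\sqrt\gamma\,e(s)$.

Let $\psi(x)$ be the boson annihilation operator. For a normalized state $\Psi$ we define

$$
n=\|\psi(x)\Psi\|^2,\quad n_2=\|\psi(x)^2\Psi\|^2,\quad \tau=\|\partial_x\psi(x)\Psi\|^2,
$$

so that $\langle H[V]\rangle=\int(\tau/2+Vn+gn_2/2)$. The kinetic energy relative to a profile $f>0$ is measured by

$$
\tau_f=f^2\|\partial_x(\psi\Psi/f)\|^2=\tau-bn'+b^2n,\qquad b=f'/f .
$$

The lower bound below uses one input from the Bethe ansatz [10–12]. In the thermodynamic limit the ground-state energy of $H_B$ is $Ne_b(N/L)+o(1)$ on a ring and $Ne_b(N/L)+E_B+o(1)$ between hard walls. The boundary energy $E_B$ and the pressure are

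$$
E_B=\rho^2\big[\tfrac43\sqrt\gamma+O(\gamma)\big],\qquad \rho^2e_b'(\rho)=\tfrac12g\rho^2\big[1+O(\sqrt\gamma)\big]. \tag{5}
$$

The upper bound does not use this input.

## II. Thermodynamic limit

Three energy scales enter the result. With $T=T(s)$,

$$
\epsilon_0=\rho^2\gamma^{1/2}e(s),\qquad \epsilon_1=\rho^2\gamma^{2/3}(1-T^2)^{4/3},\qquad \epsilon_2=\rho^2\gamma^{3/4}|\ln\gamma| .
$$

**Theorem.** There are numerical constants $\gamma_0,C>0$ such that, for $0<\gamma\le\gamma_0$, $0<m\le\infty$, $0<c\le\infty$, and all sufficiently large $L$ at fixed $\rho$,

$$
\epsilon_0+\frac{\epsilon_1}{C(1+m)}-C\epsilon_2\;\le\;\epsilon\;\le\;(1+C\gamma^{1/4})\Big[\epsilon_0+\frac34\Big(\frac{2\pi^2}{m}\Big)^{1/3}\epsilon_1\Big]. \tag{6}
$$

We first discuss the consequences. The limit $\gamma\to0$ is always taken after $L\to\infty$ and at fixed $m$.

*Leading order.* The ratio $\epsilon/\epsilon_0$ tends to one, uniformly in $c$. The upper estimate follows from $\epsilon_1\le2\gamma^{1/6}\epsilon_0$. The lower estimate follows from Eq. (6) when $s\ge\gamma^{1/8}$. It extends to smaller $s$ because $\epsilon$ is concave in $c$, so that $\epsilon/c$ is nonincreasing, while $\epsilon_0/(c\rho)\to1$ in that range.

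*Mean-field formula.* At fixed $s$ and finite $m$,

$$
\frac{\epsilon_{\rm MF}}{\epsilon}\to\frac{e(s\sqrt\kappa)}{\sqrt\kappa\,e(s)}>1 .
$$

For an impenetrable impurity the limit is $\sqrt{1+1/m}$.

*Contact.* By concavity, $\partial\epsilon/\partial c$ lies between the left and right difference quotients of $\epsilon$. At fixed $0<s<\infty$ the contact $\rho^{-1}\partial\epsilon/\partial c$ therefore tends to $T(s)^2$, whereas Eq. (2) gives $T(s\sqrt\kappa)^2$.

*Recoil.* For finite $m$ and fixed $0<s\le\infty$, the difference $\epsilon-\epsilon_0$ lies between two positive multiples of $\rho^2\gamma^{2/3}$. For $m=\infty$ it is only $O(\epsilon_2)$. Recoil is thus the dominant correction, and it exceeds the order $\gamma$ of the Bogoliubov correction in Eq. (5). The same power of $\gamma$ appears in the estimate of Ref. [6] for the relative motion of two heavy impurities.

These statements are compatible with the success of Eq. (2) at $\gamma\ge0.02$. The relative correction scales as $\gamma^{1/6}$, which is still $0.52$ at $\gamma=0.02$. For $m=1$ and $c=\infty$, the square bracket in Eq. (6) falls below $\epsilon_{\rm MF}$ only for $\gamma\lesssim4\times10^{-4}$.

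We now prove the theorem. Below, $C$ denotes positive numerical constants that may change from line to line. We set

$$
\eta=\gamma^{1/4},\qquad r=(1+C_0\eta)\rho ,
$$

where $C_0$ is a numerical constant fixed in the Appendix. We take $\gamma_0$ so small that $r\le2\rho$ and $\eta\le1/8$. It suffices to treat finite $c$. The required size of $L$ is uniform for large $c$, so $c=\infty$ follows by monotone convergence at fixed $L$.

The proof rests on two statements about static potentials, derived in the Appendix.

**Proposition 1.** Consider a ring, or an interval with Neumann conditions, of length $L'$ with $N/L'\to\rho$. Let $V\ge0$ have a finite integral, delta functions being allowed, and let $\mathcal E_\rho[V]\le A$. Then

$$
E_N[V]-E_N[0]\le\mathcal E_r[V] \tag{7}
$$

for all $L'$ above a threshold that depends on $V$ only through $A$.

**Proposition 2.** Let $f$ be the profile (4). There is a numerical constant $C_1$ such that, for large $L$ uniformly in $c$, the operator $X=H[c\delta]-E_N[0]-\epsilon_0+C_1\epsilon_2$ satisfies

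$$
\langle X\rangle\ge\frac14\int_{-2\xi}^{2\xi}\tau_f+\max\Big\{0,\ \frac{gr}{4}\int_\xi^{2\xi}f^2\Big(\frac78rf^2-n\Big)\Big\} \tag{8}
$$

in every normalized state. In particular, $X\ge0$.

### Upper bound

We use a Landau-Pekar product state, as in studies of self-trapping [13]. The impurity occupies $\chi(y)=\sqrt{2/w}\cos(\pi y/w)$ on $|y|\le w/2$. The bosons are in the exact ground state of $H[c\chi^2]$. Proposition 1 gives

$$
\epsilon\le\frac{\pi^2}{2mw^2}+(1+C\eta)\,\mathcal E_\rho[c\chi^2].
$$

To estimate the GP energy, cut the minimizer for $\mathcal E_\rho[c\delta]$ at the origin and insert a flat piece of height $T$ and width $w$. Its kinetic and potential terms are unchanged, and restricting it to the ring can only lower the integral. Hence

$$
\mathcal E_\rho[c\chi^2]\le\epsilon_0+\tfrac12g\rho^2(1-T^2)^2w=\epsilon_0+\tfrac12\epsilon_1^{3/2}w .
$$

The choice $w=(2\pi^2/m)^{1/3}\epsilon_1^{-1/2}$ yields the upper bound in Eq. (6). For $m=\infty$ we apply Proposition 1 directly to $V=c\delta$.

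### Lower bound

By Eq. (1),

$$
\epsilon=\epsilon_0-C_1\epsilon_2+\langle X\rangle_\Phi+\frac{\|D\Phi\|^2}{2m}. \tag{9}
$$

This settles the case $m=\infty$. For finite $m$ we show that the last two terms cannot both be small. If $\langle X\rangle_\Phi$ is small, the bosons near the impurity occupy the profile $f$. If $\|D\Phi\|$ is also small, they must occupy a shifted profile as well, and the two many-body states are nearly orthogonal.

Let $\ell=K\epsilon_1^{-1/2}$, where $K$ is a large numerical constant. Equivalently,

$$
g\rho^2(1-T^2)^2\ell^3=K^3 . \tag{10}
$$

If $\ell>\xi$, then $\epsilon_1\le K^2\epsilon_2$ and the bound follows from $X\ge0$. If $\langle X\rangle_\Phi>\ell^{-2}$, it follows from Eq. (9). We may therefore assume $\ell\le\xi$ and $\langle X\rangle_\Phi\le\ell^{-2}$.

The profile (4) is increasing and concave for $x>0$. It satisfies $f\ge x/(3\xi)$ on $[0,2\xi]$ and $f'\ge(1-T^2)/(C\xi)$ on $(0,\xi]$.

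*Step 1: depleting $[0,\ell]$ costs energy.* Let $\theta(x)=\sin^2(2\pi x/\ell)$ on $[\ell/2,\ell]$ and $\theta=0$ elsewhere. Define

$$
\mathcal N=\sum_i\theta(z_i),\qquad \bar N=r\int\theta f^2\ge\frac{\rho\ell f(\ell)^2}{16}\ge\frac{K^3}{C}. \tag{11}
$$

We claim that every normalized state with $\langle\mathcal N\rangle\le\bar N/2$ satisfies

$$
\langle X\rangle\ge\frac{g\rho^2\ell}{C}\ge\frac{K^3}{C\ell^2}. \tag{12}
$$

In such a state $\nu=n/f^2$ is at most $r/2$ at some point of $[\ell/2,\ell]$. If $\nu\le3r/4$ throughout $[\xi,2\xi]$, the last term of Eq. (8) is at least $g\rho^2\xi/C$, which proves the claim. Otherwise $\sqrt\nu$ changes by at least $\sqrt r/C$ within $[\ell/2,2\xi]$. Since $|(\sqrt\nu)'|^2\le\tau_f/f^2$, the Cauchy-Schwarz inequality gives

$$
\frac rC\le\int_{\ell/2}^{2\xi}\tau_f\int_{\ell/2}^{2\xi}f^{-2}\le\frac{18\xi^2}{\ell}\,4\langle X\rangle ,
$$

and the claim follows again.

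*Step 2: with probability at least $1/2$, the interval contains many bosons.* Choose functions $F_1,F_2$ of $\mathcal N$ with $F_1^2+F_2^2=1$ and $|F_{1,2}'|\le C/\bar N$. Let $F_1=1$ for $\mathcal N\le\bar N/4$ and $F_1=0$ for $\mathcal N\ge\bar N/2$. The IMS localization formula [14] reads

$$
\langle X\rangle_\Phi=\sum_{\alpha=1,2}\langle F_\alpha\Phi,XF_\alpha\Phi\rangle-\frac12\Big\langle(F_1'^2+F_2'^2)\sum_i\theta'(z_i)^2\Big\rangle_\Phi .
$$

We have $\theta'^2\le16\pi^2\theta/\ell^2$, and the $F_\alpha'$ vanish for $\mathcal N>\bar N/2$. The subtracted term is thus at most $C/(\bar N\ell^2)$. We apply Eq. (12) to $F_1\Phi$ and $X\ge0$ to $F_2\Phi$. This gives $\|F_1\Phi\|^2\le C/K^3$, which is at most $1/2$ for large $K$.

The number $\hat\jmath$ of bosons in $[0,\ell]$ is at least $\mathcal N$. It therefore exceeds $\bar N/4$ with probability at least $1/2$.

*Step 3: comparison with the shifted state.* Let $u_1\propto f(x)$ and $u_2\propto f(x-\ell)$ be normalized orbitals supported in $[0,\ell]$. Their overlap $q$ obeys

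$$
1-q=\frac{\int_0^\ell[f(x)-f(\ell-x)]^2dx}{2\int_0^\ell f^2dx}\ge\frac{\ell^2\min_{(0,\ell]}f'^2}{6f(\ell)^2}.
$$

Equations (10) and (11) then give $(1-q)\bar N\ge K^3/C$. We fix $K$ so large that also $q^{\bar N/4}\le1/2$. By Step 2,

$$
\langle1-q^{\hat\jmath}\rangle_\Phi\ge\tfrac14 . \tag{13}
$$

Let $\Pi_\alpha$ project onto the states in which every boson inside $[0,\ell]$ occupies $u_\alpha$. Both projectors commute with $\hat\jmath$, and $\|\Pi_1\Pi_2\|=q^j$ in the sector $\hat\jmath=j$. Since $\|\Pi_1+\Pi_2\|\le1+\|\Pi_1\Pi_2\|$ in each sector,

$$
1-q^{\hat\jmath}\le(1-\Pi_1)+(1-\Pi_2). \tag{14}
$$

The operator $1-\Pi_1$ is at most the number of bosons in $[0,\ell]$ that are orthogonal to $u_1$. Because $f$ increases on this interval, every function $\varphi$ satisfies

$$
\int_0^\ell f^2|\varphi-\varphi(\ell)|^2\le\frac{\ell^2}{2}\int_0^\ell f^2|\varphi'|^2 .
$$

It follows that $\|(1-\Pi_1)\Phi\|^2\le\frac12\ell^2\int_0^\ell\tau_f$.

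The mirror-image argument applies to $\Phi_\ell=\Phi(z_1-\ell,\dots,z_N-\ell)$. It gives $\|(1-\Pi_2)\Phi_\ell\|^2\le\frac12\ell^2\int_{-\ell}^0\tau_f$, with $\tau_f$ still evaluated in $\Phi$. Moreover, $\|\Phi-\Phi_\ell\|\le\ell\|D\Phi\|$. Combining these estimates with Eqs. (8), (13) and (14), we find

$$
\frac14\le\ell^2\Big(\int_{-\ell}^{\ell}\tau_f+2\|D\Phi\|^2\Big)\le4(1+m)\ell^2\Big(\langle X\rangle_\Phi+\frac{\|D\Phi\|^2}{2m}\Big).
$$

Since $\ell^{-2}=\epsilon_1/K^2$, Eq. (9) now gives the lower bound in Eq. (6). ∎

## III. Finite $N$

The loss of the mass dependence can be seen with explicit constants for $g=0$ and $c=\infty$. Dropping the recoil term in Eq. (1) leaves free bosons in a box of length $L$, which gives a lower bound. For an upper bound we confine the impurity to a segment of length $w$ and the bosons to its complement. This state has energy $\pi^2/(2mw^2)+N\pi^2/[2(L-w)^2]$. Minimizing over $w$, we obtain for every $N$

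$$
\frac{\pi^2N}{2L^2}\le\epsilon\le\frac{\pi^2}{2L^2}\big(N^{1/3}+m^{-1/3}\big)^3 .
$$

The argument is the quantum counterpart of the bounds of Bray and Blythe for a particle diffusing among mobile traps [15].

The product state of Ref. [1] gives $\pi^2N/(2\kappa L^2)$. For $m=1$ this exceeds our upper bound once $N\ge57$, and it is too large by a factor of two as $N\to\infty$. In a product state the boson momenta fluctuate independently, so $\|D\Phi\|^2$ is as large as the kinetic energy of the whole deformation. Correlations suppress these fluctuations at a much lower cost.

## IV. Summary

We have bounded the energy of the repulsive one-dimensional Bose polaron in the thermodynamic limit, for all impurity masses and couplings. At weak boson-boson interaction the energy and the contact approach their static GP values, rather than the reduced-mass values of Ref. [1]. For a mobile impurity at fixed $c\xi$, the first correction is positive and of exact order $\gamma^{2/3}$.

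The result is asymptotic. We have not optimized $C$ and $\gamma_0$, and Eq. (2) remains a useful approximation at moderate $\gamma$. The coefficient of $\gamma^{2/3}$ is bounded on both sides, but its exact value remains open.

## Appendix

### A. A local bound on the interaction

Both propositions use the following estimate, in the spirit of the cell method of Lieb and Yngvason [16]. A *cell* is an interval $I$ of length $a\in[\eta\xi,2\eta\xi]$.

**Lemma.** Let $0<f\le1$, $|f'|\le3/\xi$, $0<g'\le g$ and $0<r'\le2\rho$. In every normalized state and on every cell,

$$
\int_I(2\eta\tau_f+g'n_2)\ge\int_I\big[g'(2r'f^2n-r'^2f^4)-C\eta g\rho\,n\big]. \tag{A1}
$$

*Proof.* Consider the configurations with exactly $j$ bosons in $I$. Let $P_j$ be their probability, and let $U_j$ and $W_j$ be their contributions to $\int_In_2$ and $\int_I\tau$. For two bosons $i\ne l$ in $I$,

$$
|\Psi|\le|\Psi|_{x_i=x_l}+\Big(a\int_I|\partial_i\Psi|^2dx_i\Big)^{1/2}.
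$$

Taking the $L^2$ norm over configurations and ordered pairs gives, for $j\ge2$,

$$
\sqrt{j(j-1)P_j}\le\sqrt{aU_j}+a\sqrt{(j-1)W_j}.
$$

Let $\alpha,p>0$ and $\beta=g'a/\alpha$. By the Cauchy-Schwarz inequality, for every $j\ge0$,

$$
g'U_j+\alpha W_j\ge\frac{g'}{a}\frac{j(j-1)}{1+\beta j}P_j\ge\frac{g'}a\big[2apj-a^2p^2(1+\beta j)-j\big]P_j .
$$

Summing over $j$, we obtain

$$
\int_I(\alpha\tau+g'n_2)\ge g'\int_I\Big[\Big(2p-\frac1a-\frac{g'a^2p^2}{\alpha}\Big)n-p^2\Big].
$$

Now choose $p=r'\min_If^2$ and $\alpha=\eta\min_If^2$. Then $1/a\le\eta\rho$ and $g'a^2p^2/\alpha\le16\eta\rho$. On $I$ we also have

$$
0\le r'f^2-p\le24\eta\rho,\qquad \alpha\tau\le2\eta\tau_f+2\eta f'^2n\le2\eta\tau_f+18\eta g\rho\,n .
$$

These four estimates give Eq. (A1). The constant does not depend on $C_0$. ∎

### B. Proof of Proposition 1

We switch on the potential along a path for which the GP solution is known, and bound the derivative of the energy along that path.

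Assume $V\ne0$. Let $f$ minimize $\mathcal E_r[V]$; for large $L'$ it does not vanish identically. Put $u=1-f$. By Eq. (3),

$$
(-\partial_x^2+4gr)u=2Vf+2gru(2-f-f^2)\ge0 .
$$

Thus $u$ is a positive superposition of Green functions of $-\partial_x^2+4gr$. In both geometries these are piecewise hyperbolic cosines with $|G'|\le2\sqrt{gr}\,G$. Hence

$$
u>0,\qquad |u'|\le3u/\xi . \tag{B1}
$$

For $0\le\lambda\le1$ define $f_\lambda=1-\lambda u$, $b=f_\lambda'/f_\lambda$ and $k=u/f_\lambda=-\partial_\lambda\ln f_\lambda$. Let $V_\lambda$ be the potential for which $f_\lambda$ solves the GP equation. In weak form, which includes any boundary terms,

$$
\int V_\lambda\varphi=\int\big[gr(1-f_\lambda^2)\varphi+\tfrac12b^2\varphi-\tfrac12b\varphi'\big]. \tag{B2}
$$

Then $V_0=0$ and $V_1=V$. From now on all densities refer to the nondegenerate ground state $\Psi$ of $H[V_\lambda]$. Since $\partial_\lambda b=-k'$, the Hellmann-Feynman theorem gives

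$$
\frac{dE_N[V_\lambda]}{d\lambda}=\int\big[2grf_\lambda^2kn+\tfrac12k'(n'-2bn)\big]. \tag{B3}
$$

*Adding a boson.* Let $\mu=E_N[V_\lambda]-E_{N-1}[V_\lambda]$. The bosonic ground state is also the lowest state without symmetry restrictions. We may therefore use the $(N-1)$-boson ground state times $f_\lambda(x_N)$ as a trial state. Equation (3) shows that $\int u\le2\mathcal E_r[V]/(gr^2)\le2A/(g\rho^2)$. For large $L'$ we thus obtain

$$
\mu\le\frac{gN+2gr\int u}{L'-2\int u}\le(1+\eta)g\rho . \tag{B4}
$$

*Removing a boson.* As in the Schrödinger inequalities of Ref. [17], we test the eigenvalue equation with $Nk(x_1)\Psi$. At fixed $x_1$, the Hamiltonian of the other bosons is at least $E_{N-1}[V_\lambda]$. Since $k\ge0$, this yields

$$
\int\big[\tfrac12k\tau+\tfrac14k'n'+V_\lambda kn+gkn_2-\mu kn\big]\le0 .
$$

We insert Eq. (B2) with $\varphi=kn$ and eliminate the terms containing $k'$ by Eq. (B3). The result is

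$$
\frac12\frac{dE_N}{d\lambda}\le-\int k\big[\tfrac12\tau_{f_\lambda}+gn_2-2grf_\lambda^2n+(gr-\mu)n\big]. \tag{B5}
$$

*Using the lemma.* Divide the system into cells, and let $k_I$ and $u_I$ be the minima of $k$ and $u$ on the cell $I$. They are attained at the same point. By Eq. (B1), $|f_\lambda'|\le3/\xi$ and

$$
\frac{(k-k_I)f_\lambda}{k}=\frac{u-u_I}{u}\,\frac{1-\lambda u}{1-\lambda u_I}\le6\eta\quad\text{on }I .
$$

We multiply Eq. (A1), with $g'=g$ and $r'=r$, by $k_I$ and sum over the cells. With the last estimate this gives

$$
\int k\big(\tfrac12\tau_{f_\lambda}+gn_2\big)\ge\int k\big[2grf_\lambda^2n-gr^2f_\lambda^4-C\eta g\rho\,n\big].
$$

Here $C$ is independent of $C_0$. If $C_0\ge C+1$, Eq. (B4) gives $gr-\mu\ge C\eta g\rho$. All terms containing the unknown density $n$ can then be dropped from Eq. (B5), which leaves

$$
\frac{dE_N}{d\lambda}\le2gr^2\int kf_\lambda^4=-\frac{gr^2}{2}\frac{d}{d\lambda}\int f_\lambda^4 .
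$$

Integrating over $\lambda$ and using Eq. (3) proves Eq. (7). ∎

### C. Proof of Proposition 2

Let $R=\xi|\ln\gamma|$ and $J=[-R,R]$. The complement of $J$ is an interval of length $L'=L-2R$. Let $E'_N$ be the lowest energy of $N$ bosons on it with Neumann conditions.

*Outer region.* Apply Proposition 1 to delta potentials at both ends of this interval, and let their strength tend to infinity. The trial profile $\tanh(x/\xi)$, with $x$ the distance to the nearer end, shows that $\mathcal E_\rho\le\frac43\rho^2\sqrt\gamma$ at every strength. The hard-wall energy therefore exceeds $E'_N$ by at most $\frac43\rho^2\sqrt\gamma\,(1+C\eta)$.

By the Bethe-ansatz input, the same hard-wall energy equals $E_N[0]+E_B+2R\rho^2e_b'(\rho)+o(1)$. Equation (5) then gives, for large $L$,

$$
E'_N\ge E_N[0]+g\rho^2R-C\epsilon_2 . \tag{C1}
$$

Suppose $j$ bosons are in $J$. The others have energy at least $E'_{N-j}$. Adding one boson in the constant orbital costs at most $gN/L'$, so

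$$
E'_{N-j}\ge E'_N-(1+\eta)g\rho j . \tag{C2}
$$

*Inner region.* We integrate by parts and use the GP equation for the profile (4):

$$
\frac12\int_J\tau+cn(0)=\int_J\big[\tfrac12\tau_f+gr(1-f^2)n\big]+\frac{f'(R)}{2f(R)}\big[n(R)+n(-R)\big].
$$

The boundary term is nonnegative. Divide $J$ into cells so that $[\xi,2\xi]$ is a union of cells, and apply Eq. (A1) with $g'=g/2$ and $r'=r$. Together with Eq. (C2), this gives

$$
\langle H[c\delta]\rangle\ge E'_N+\big(\tfrac12-2\eta\big)\int_J\tau_f+g\,(r-\rho-C\eta\rho)\int_Jn-\frac{gr^2}{2}\int_Jf^4 . \tag{C3}
$$

The constant $C$ in Eq. (C3) is again independent of $C_0$. We fix $C_0$ so large that the term containing $n$ is nonnegative and the condition in Appendix B holds.

The function $1-f^4$ decays exponentially on the scale $\xi$, and $g(r^2-\rho^2)R\le C\epsilon_2$. Equation (3) on the line and $\mathcal E_r[c\delta]\ge\epsilon_0$ therefore imply

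$$
-\frac{gr^2}2\int_Jf^4=-gr^2R+\frac{gr^2}2\int_J(1-f^4)\ge-g\rho^2R+\epsilon_0-C\epsilon_2 .
$$

With Eqs. (C1) and (C3), this proves $\langle X\rangle\ge\frac14\int_J\tau_f$ for a suitable $C_1$.

Alternatively, we may use $r'=3r/4$ in the cells that make up $[\xi,2\xi]$. This adds $\frac{gr}{4}\int_\xi^{2\xi}f^2(\frac78rf^2-n)$ to the right-hand side of Eq. (C3). The better of the two bounds gives Eq. (8). ∎
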